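\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\AQ}{\operatorname{AQ}}
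\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\citestacks}[1]{\cite[Tag \texttt{#1}]{stacks}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Discu}[Thm]{Discussion}
\theoremstyle{remark}
\newtheorem{Ques}[Thm]{Question}

\title[The global lifting problem]{Cohen--Macaulay quotients, formal fibers, and the global lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an $I$-adically complete Noetherian ring, not necessarily semilocal. We prove that $R$ is a quotient of a Cohen--Macaulay ring whenever $R/I$ is. We prove the same for the semi-Nagata property, for having $(S_1)$ formal fibers, and for the $(S_k)$, Cohen--Macaulay, Gorenstein, and lci versions of quasi-excellence. These results were known, by work of Lyu, for semilocal $R$, and in the semi-Nagata case for universally catenary $R$. We show by examples that the openness condition in quasi-excellence cannot be omitted beyond $(S_1)$, and that geometrically $(R_k)$ formal fibers do not lift even for universally catenary local rings.
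\end{abstract}

\maketitle

The completion of a Noetherian local ring $A$ is written $A^\wedge$, and $A^\wedge_\fp$ means $(A_\fp)^\wedge$. Complete local rings are understood to be Noetherian. The contraction of an ideal $\fb$ along a ring map $A\to B$ is written $\fb\cap A$.

We allow $k=\infty$ in Serre's condition $(S_k)$, so that $(S_\infty)$ means Cohen--Macaulay. A prime $\fp$ of $A$ is \emph{$k$-bad} if $\depth A_\fp<\min\{k,\HT(\fp)\}$. Thus $A$ is $(S_k)$ exactly when it has no $k$-bad primes.

The letter $\bP$ always stands for one of the properties $(S_k)$ $(1\leq k\leq\infty)$, Gorenstein, and lci.

\section{Introduction}

This article is about Grothendieck's lifting problem.

\begin{Ques}[cf. {\cite[Remarque 7.4.8]{EGA}}]
Which properties pass from $R/I$ to $R$, for every Noetherian ring $R$ that is complete with respect to an ideal $I$?
\end{Ques}

Such a property is said to \emph{lift}. Marot \cite{Marot} proved that the Nagata property lifts. Quasi-excellence lifts by Rotthaus \cite{Rotthaus} in the semilocal case and by Gabber \cite{KS} in general. Universal catenarity does not lift \cite{Greco}, and neither does the G-ring property \cite{Nishimura}.

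Lyu \cite{LyuD} proved that the existence of a dualizing complex lifts, as does being a quotient of a Gorenstein ring. In \cite{Lyu} he raised the corresponding question for quotients of Cohen--Macaulay rings, crediting it to Pham Hung Quy. For semilocal $R$ he answered it, and showed that having $\bP$ formal fibers lifts \cite[Theorem 1.8]{Lyu}. He also introduced \emph{semi-Nagata} rings, the Noetherian rings over which every finite domain has a finite extension domain that is $(S_2)$, and lifted this property when $R$ is universally catenary \cite[Theorem 8.1]{Lyu}. The general cases were left open. More recently Ikeda \cite{Ikeda} lifted the openness of Cohen--Macaulay loci, under the assumption that $R$ itself has Cohen--Macaulay formal fibers.

We settle these problems for arbitrary Noetherian rings. A Noetherian ring $A$ is a \emph{$\bP$-ring} if the formal fibers of all its local rings satisfy $\bP$. It is \emph{$\bP$-2} if for each prime $\fp$ the ring $(A/\fp)_f$ satisfies $\bP$ for some $f\notin\fp$. Following the terminology of \cite{Ces}, we call $A$ \emph{$\bP$-quasi-excellent} if both conditions hold. Our main result is the analogue of Gabber's theorem.

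\begin{Thm}[=Theorem \ref{thm:lift}]\label{thm:main}
Let $\bP$ be $(S_k)$, Cohen--Macaulay, Gorenstein, or lci. If a Noetherian ring $R$ is $I$-adically complete and $R/I$ is $\bP$-quasi-excellent, then $R$ is $\bP$-quasi-excellent.
\end{Thm}

There is no assumption on dimension or catenarity. A semilocal $\bP$-ring is automatically $\bP$-2, so Lyu's theorem on formal fibers is a special case. Ikeda's theorem also follows, for all of our properties $\bP$ (Corollary \ref{cor:Zariski}). We obtain the following consequences in \S\ref{sec:lifting}.

\begin{Thm}\label{thm:consequences}
Each of the following properties lifts.
\begin{enumerate}[label=$(\roman*)$]
\item Being a quotient of a Cohen--Macaulay ring.
\item Being semi-Nagata.
\item Having $(S_1)$ formal fibers.
\end{enumerate}
\end{Thm}

In view of $(iii)$ one may hope that being a $\bP$-ring always lifts. One may also hope to extend the semilocal theorem to geometrically $(R_k)$ formal fibers, a problem studied in \cite[\S 14]{Lyu}. Both statements are false.

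\begin{Thm}[see \S\ref{sec:examples}]\label{thm:examples}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item Over any field there is a Noetherian domain $R$, complete with respect to a principal ideal $xR$, such that every local ring of $R/xR$ is essentially of finite type over a field, but some formal fiber of $R$ is not $(S_2)$.
\item For every integer $k\geq0$ and every prime number $p$, there is a Noetherian local domain $A$ of characteristic $p$ with geometrically $(R_k)$ formal fibers, such that $A[[x]]$ is universally catenary and has a formal fiber that is not geometrically $(R_0)$.
\end{enumerate}
\end{Thm}

Thus, among our properties, being a $\bP$-ring lifts if and only if $\bP$ is $(S_1)$. The example in $(ii)$ relies on inseparability; we do not decide whether there is one in characteristic zero.\\

The idea of attaching to a ring a functorial ideal that defines its non-$\bP$-locus goes back to Rotthaus \cite{Rotthaus} and Nishimura \cite{Nishimura}, who used radical ideals. Lyu \cite[\S\S9--12]{Lyu} constructed non-radical ones, which he called assignments. We attach such an ideal to each $R^\wedge_\fm$ with $\fm\in V(I)$, and glue these ideals modulo $I^n$. The only obstruction to gluing is the presence of infinitely many associated points (Lemma \ref{lem:glue}). This cannot occur in the semilocal case. In general we exclude it by showing that, generically along each $V(\fp)\subseteq V(I)$, all of our ideals come from a single ideal in a $\fp$-adic completion. This reduction is carried out in \S\ref{sec:argument}.

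To find that single ideal we would like to use a dualizing complex, but $R/\fp$ need not have one on any nonempty open set. In \S\ref{sec:relative} we construct instead a complex that is dualizing only in the directions normal to $V(\fp)$. It exists generically with no hypothesis on $R/\fp$. Its construction is in the spirit of the infinitesimal lifting in \cite{LyuD}. We use it for $(S_k)$ in \S\ref{sec:Sk} and for the Gorenstein property in \S\ref{sec:lci}. For the lci property we use, as Lyu does, the cotangent modules and the theorem of Briggs and Iyengar \cite{BI}; the new ingredient is the finiteness statement Lemma \ref{lem:cotangent}. The proof of Theorem \ref{thm:main} uses neither the semilocal case nor Macaulayfication.

\section{The global lifting argument}\label{sec:argument}

\begin{Discu}\label{discu:P}
We use the following standard facts freely; see \cite[\S\S6--7]{EGA} and \cite[\S 9]{Lyu}. The property $\bP$ descends along flat local maps. If $A\to B$ is a flat map of Noetherian rings whose fibers satisfy $\bP$, then the $\bP$-locus of $B$ is the preimage of that of $A$. Complete local rings are excellent and have open $\bP$-loci. To see that $A$ is a $\bP$-ring, it is enough to check the formal fibers of $A_\fm$ for maximal $\fm$ \citestacks{0BIU}.

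We say that $A$ is \emph{normally free} along an ideal $J$ if each $J^n/J^{n+1}$ is a free $A/J$-module. By generic freeness \cite[Theorem 14.4]{Eis}, for every prime $\fp$ of a Noetherian ring $A$ there is an $h\notin\fp$ such that $A_h$ is normally free along $\fp A_h$.
\end{Discu}

\begin{Def}\label{def:assignment}
A \emph{coherent $\bP$-assignment} attaches to each complete local ring $T$ an ideal $\fc(T)$, subject to the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\fc(T)\neq0$, and $V(\fc(T))$ is the non-$\bP$-locus of $T$.
\item\label{C2} $\fc(T)T^\wedge_Q=\fc(T^\wedge_Q)$ for every $Q\in\Spec(T)$.
\item\label{C3} $\fc(T)T'=\fc(T')$ for every flat local map $T\to T'$ of complete local rings whose closed fiber satisfies $\bP$.
\item\label{C4} Let $\fp$ be a prime of a Noetherian ring $S$. Assume that $S$ is $\fp$-adically complete and normally free along $\fp$, and that $(S/\fp)^\wedge_\fm$ satisfies $\bP$ for all $\fm\in V(\fp)$. Then there are an ideal $\fb\subseteq S$ and an element $g\in S\setminus\fp$ such that $\fb S^\wedge_\fm=\fc(S^\wedge_\fm)$ for all $\fm\in V(\fp)\cap D(g)$.
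\end{enumerate}
\end{Def}

The first three conditions are a variant of the strict functoriality of \cite[\S 9]{Lyu}. The fourth supplies the finiteness required in the next lemma.

\begin{Lem}\label{lem:glue}
Let $A$ be a Noetherian ring, with an ideal $\fc_\fp\subseteq A^\wedge_\fp$ given for each prime $\fp$. Assume the following.
\begin{enumerate}
\item\label{glue:compatible} For every prime $\fm$ of $A$ and every prime $Q$ of $A^\wedge_\fm$, the ideals $\fc_\fm$ and $\fc_{Q\cap A}$ have the same extension to $(A^\wedge_\fm)^\wedge_Q$.
\item\label{glue:finite} The set $\Sigma$ of primes $\fp$ for which $A^\wedge_\fp/\fc_\fp$ is nonzero and of depth zero is finite.
\end{enumerate}
Then there is an ideal $\fa\subseteq A$ with $\fa A^\wedge_\fm=\fc_\fm$ for every prime $\fm$.
\end{Lem}

\begin{proof}
Write $B(\fp)=A^\wedge_\fp/\fc_\fp$. By Artin--Rees there is an $e\geq1$ with
\[
\fp^eB(\fp)\cap H^0_\fp(B(\fp))=0\qquad\text{for all }\fp\in\Sigma.
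\]
For $\fp\in\Sigma$ let $\fq(\fp)$ be the $\fp$-primary ideal of $A$ whose extension to $A^\wedge_\fp$ is $\fc_\fp+\fp^eA^\wedge_\fp$. Put $\fa=\bigcap_{\fp\in\Sigma}\fq(\fp)$.

Fix a prime $\fm$. By flatness, every associated prime $Q$ of $A^\wedge_\fm/\fq(\fp)A^\wedge_\fm$ lies over $\fp$. By \eqref{glue:compatible}, the inclusion $\fc_\fm\subseteq\fq(\fp)A^\wedge_\fm$ holds after localizing and completing at each such $Q$. It therefore holds in $A^\wedge_\fm$. Intersecting over $\Sigma$ gives $\fc_\fm\subseteq\fa A^\wedge_\fm$.

Suppose that this inclusion is strict for some $\fm$, and take $\fm$ minimal with this property. Nonmaximal primes of $A^\wedge_\fm$ lie over primes strictly contained in $\fm$. So \eqref{glue:compatible} shows that the nonzero module $\fa B(\fm)$ is supported at the closed point. Hence $\fm\in\Sigma$. But then
$\fa B(\fm)\subseteq\fm^eB(\fm)\cap H^0_\fm(B(\fm))=0$, a contradiction.
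\end{proof}

\begin{Thm}\label{thm:argument}
Suppose that a coherent $\bP$-assignment $\fc(-)$ exists. Let $R$ be an $I$-adically complete Noetherian ring such that $R/I$ is $\bP$-quasi-excellent.
\begin{enumerate}[label=$(\roman*)$]
\item There is an ideal $\fa\subseteq R$ with $\fa R^\wedge_\fm=\fc(R^\wedge_\fm)$ for all $\fm\in V(I)$.
\item $R$ is $\bP$-quasi-excellent, and its non-$\bP$-locus is $V(\fa)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix $n\geq1$. We check the hypotheses of Lemma \ref{lem:glue} for $A=R/I^n$ and the images of the ideals $\fc(R^\wedge_\fp)$.

Let $\fm\in V(I)$, and let $Q$ be a prime of $R^\wedge_\fm$ lying over $\fp\in V(I)$. Put $T=(R^\wedge_\fm)^\wedge_Q$. The map $R^\wedge_\fp\to T$ is flat and local. Its closed fiber is the completion of the excellent ring $(R^\wedge_\fm/\fp R^\wedge_\fm)_Q$, which satisfies $\bP$ because $R/I$ is a $\bP$-ring. By \ref{C2} and \ref{C3},
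\[
\fc(R^\wedge_\fm)T=\fc(T)=\fc(R^\wedge_\fp)T.
\]
This gives \eqref{glue:compatible}.

Suppose that $\Sigma$ is infinite. Choose a closed subset of $V(I)$ that is minimal among those containing infinitely many points of $\Sigma$. It is irreducible, say $V(\fp)$, and each of its nonempty open subsets contains infinitely many points of $\Sigma$. Choose $h\notin\fp$ such that $(R/\fp)_h$ satisfies $\bP$ and $R_h$ is normally free along $\fp R_h$. Let $S$ be the $\fp$-adic completion of $R_h$. Then $V(\fp S)=V(\fp)\cap D(h)$, and $R$ and $S$ have the same completed local rings along this set. Since $R/\fp$ is a $\bP$-ring, \ref{C4} applies to $(S,\fp S)$ and gives $\fb$ and $g$. Every point of $\Sigma$ in $V(\fp S)\cap D(g)$ is then an associated prime of the Noetherian ring $S/(\fb+I^nS)$. This is impossible, so \eqref{glue:finite} holds.

We obtain ideals $\fa_n\supseteq I^n$ of $R$ with
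\[
\fa_nR^\wedge_\fm=\fc(R^\wedge_\fm)+I^nR^\wedge_\fm\qquad(\fm\in V(I)).
\]
These equalities imply $\fa_{n+1}+I^n=\fa_n$. As $R$ is complete, $\fa=\lim_n\fa_n/I^n$ is an ideal of $R$ with $\fa+I^n=\fa_n$. Krull's intersection theorem in $R^\wedge_\fm$ now gives $(i)$.

For $(ii)$, first let $R$ be a domain. Every maximal ideal $\fm$ contains $I$. By $(i)$ and \ref{C1} there is a nonzero $f\in\fa$, and $(R^\wedge_\fm)_f$ satisfies $\bP$ for every maximal $\fm$. So the generic formal fiber of each $R_\fm$ satisfies $\bP$, and by descent so does $R_f$. For general $R$, we apply this to all quotients of $R$ by primes and conclude that $R$ is $\bP$-quasi-excellent. The last assertion follows from $(i)$, \ref{C1}, and Discussion \ref{discu:P}.
\end{proof}

\section{Relative dualizing complexes}\label{sec:relative}

\begin{Discu}\label{discu:duality}
Let $B$ be a Noetherian local ring with residue field $\kappa$. A complex $\omega\in D^b_{\mathrm{coh}}(B)$ is a normalized dualizing complex if and only if $\RHom_B(\kappa,\omega)\cong\kappa$ \cite[Chapter V, Proposition 3.4]{RD}. Such a complex is unique up to isomorphism, and is denoted $\omega_B$. It exists when $B$ is complete. The functor $\RHom_B(-,\omega_B)$ is a duality on all of $D_{\mathrm{coh}}(B)$ \citestacks{0A7C}.

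For a prime $Q$, the least and the greatest $j$ with $H^{-j}(\omega_B)_Q\neq0$ are
\begin{equation}\label{eq:range}
\depth B_Q+\dim B/Q\qquad\text{and}\qquad\dim B_Q+\dim B/Q;
\end{equation}
see \cite[Tags \texttt{0A7U} and \texttt{0A7V}]{stacks}.
\end{Discu}

\begin{Def}
Let $J$ be an ideal of a Noetherian ring $S$. A complex $\eta\in D^+_{\mathrm{coh}}(S)$ is \emph{dualizing relative to $J$} if $\RHom_S(S/J,\eta)\cong S/J$.
\end{Def}

This condition is preserved by flat base change to a Noetherian ring. If $\fz\subseteq J$ is an ideal, then by adjunction $\RHom_S(S/\fz,\eta)$ is dualizing relative to $J/\fz$.

\begin{Thm}\label{thm:relative}
A Noetherian ring $S$ that is $J$-adically complete and normally free along $J$ has a bounded complex that is dualizing relative to $J$.
\end{Thm}

\begin{proof}
Put $S_n=S/J^{n+1}$. We first construct modules $S_0=E_0\subseteq E_1\subseteq\cdots$ such that $E_n$ is an $S_n$-module and
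\[
(0:_{E_n}J)=E_0,\qquad\Ext^1_{S_n}(S_0,E_n)=0.
\]
The second condition says that every linear map $JS_n\to E_n$ is multiplication by an element of $E_n$.

Given $E_n$, consider the $S_n$-module $M=J/J^{n+2}$ and its submodule $K=J^{n+1}/J^{n+2}$. The quotient $M/K=JS_n$ is a successive extension of copies of $S_0$, so $\Ext^1_{S_n}(M/K,E_n)=0$. Thus a basis $\lambda_1,\ldots,\lambda_r$ of the free $S_0$-module $\Hom(K,E_0)$ extends to maps $\varphi_i:M\to E_n$. Let $E_{n+1}$ be the pushout of the inclusion $M^{\oplus r}\subseteq S_{n+1}^{\oplus r}$ along $(\varphi_i):M^{\oplus r}\to E_n$. It contains $E_n$, and is generated over $E_n$ by elements $e_i$ with $me_i=\varphi_i(m)$ for $m\in M$.

For $e\in E_n$, multiplication by $e+\sum a_ie_i$ restricts to $\sum a_i\lambda_i$ on $K$. Hence $(0:_{E_{n+1}}K)=E_n$, and therefore $(0:_{E_{n+1}}J)=E_0$. It also follows that every map $K\to E_{n+1}$ is a multiplication. So any map $M\to E_{n+1}$ differs from a multiplication by a map that vanishes on $K$. The latter is a map from $JS_n$ to $(0:_{E_{n+1}}K)=E_n$, and is a multiplication by induction. This completes the construction.

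Let $E=\bigcup_nE_n$, so $\Hom_S(S_0,E)=S_0$. Any map $J\to E$ comes from a map $JS_n\to E_n$ for some $n$, so $\Ext^1_S(S_0,E)=0$. The module $E$ has a resolution by injective modules that are $J$-power torsion. Thus, for $i\geq1$,
\[
\Ext_S^{i+1}(S_0,E)=\Ext^i_S(J,E)=\colim_n\Ext^i_S(J/J^n,E).
\]
By normal freeness and induction on $i$, all these groups vanish. We have shown $\RHom_S(S_0,E)=S_0$.

Let $y_1,\ldots,y_s$ generate $J$, and let $\check C$ be the extended \v Cech complex on these elements. Let $\eta=\RHom_S(\check C,E)$ be the derived completion of $E$; see \citestacks{091N} for the facts used below. The complex $\eta$ is bounded, and $\RHom_S(S_0,\eta)=\RHom_S(S_0,E)=S_0$. It remains to prove that its cohomology modules are finite.

Put $X_j=\RHom_S(K(y_1,\ldots,y_j),\eta)$, where $K(-)$ is the Koszul complex. The homology modules $H$ of $K(y_1,\ldots,y_s)$ are finite $S_0$-modules, and $\RHom_S(H,\eta)=\RHom_{S_0}(H,S_0)$. So $X_s$ has finite cohomology modules. There are injections
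\begin{equation}\label{eq:Koszul}
H^i(X_{j-1})/y_jH^i(X_{j-1})\hookrightarrow H^{i+1}(X_j).
\end{equation}
Each $H^i(X_j)$ is derived $J$-complete. Since $S$ is complete, the derived Nakayama lemma shows that a derived complete module that is finite modulo $J$ is finite. By descending induction on $j$, the complex $X_0=\eta$ has finite cohomology modules.
\end{proof}

\begin{Lem}\label{lem:bounded}
Let $B$ be a Noetherian local ring that is normally free along a proper ideal $J$. If $\eta$ is dualizing relative to $J$, then $H^i(\eta)=0$ for $i>0$.
\end{Lem}

\begin{proof}
By normal freeness each $\RHom_B(B/J^n,\eta)$ is concentrated in degree $0$, hence so is $R\Gamma_J(\eta)$. Define $X_j$ as in the preceding proof. Then $X_s=\RHom_B(K(y_1,\ldots,y_s),R\Gamma_J(\eta))$ has no cohomology in degrees $>s$. Now apply \eqref{eq:Koszul} and Nakayama's lemma $s$ times.
\end{proof}

The next lemma carries Serre's condition from $V(J)$ to points outside $V(J)$. It requires no equidimensionality.

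\begin{Lem}\label{lem:key}
Let $T$ be a complete local ring that is normally free along a proper ideal $J$, and let $\eta$ be a bounded complex that is dualizing relative to $J$. Assume that $T/J$ is $(S_k)$, and that $J$ has the same radical as an ideal generated by $d$ elements. If $Q$ is a prime with $\eta_Q\cong T_Q[d]$, then $T_Q$ is $(S_k)$.
\end{Lem}

\begin{proof}
Put $T_0=T/J$ and $C=\RHom_T(\eta,\omega_T)$. Adjunction and biduality give
\[
\RHom_{T_0}(C\otimes^L_TT_0,\omega_{T_0})\cong\RHom_T(T_0,\RHom_T(C,\omega_T))\cong T_0.
\]
Hence $C\otimes^L_TT_0\cong\omega_{T_0}$. We claim that for all $i$,
\begin{equation}\label{eq:support}
\Supp H^i(C)\cap V(J)\subseteq\Supp H^i(\omega_{T_0}).
\end{equation}
Represent $C$ by a bounded above complex $F$ of finite free modules. Let $P\in V(J)$ satisfy $H^i(\omega_{T_0})_P=0$. By normal freeness, $H^i(F/J^nF)_P=0$ for all $n$. So every cocycle in $F^i_P$ is a coboundary modulo every power of $J$. By Krull's intersection theorem it is a coboundary, proving \eqref{eq:support}.

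The hypothesis on $Q$ passes to smaller primes. It is therefore enough to show that $T_Q$ is Cohen--Macaulay if $r:=\depth T_Q<k$. Put $j=r+\dim T/Q-d$. We have $C_Q\cong(\omega_T)_Q[-d]$, so $H^{-j}(C)_Q\neq0$ by \eqref{eq:range}. By the hypothesis on $J$, there is a prime $P\supseteq Q+J$ with $\dim T/P\geq\dim T/Q-d$. By \eqref{eq:support} we have $H^{-j}(\omega_{T_0})_P\neq0$, whence
\[
\depth (T_0)_P\leq j-\dim T/P\leq r<k.
\]
As $T_0$ is $(S_k)$, the ring $(T_0)_P$ is Cohen--Macaulay. So $(\omega_{T_0})_P$ has cohomology in a single degree. By \eqref{eq:support} the same holds for $C_P$, and hence for $C_Q$ and $(\omega_T)_Q$. Thus $T_Q$ is Cohen--Macaulay.
\end{proof}

Part $(i)$ below is a known case of Grothendieck's localization problem (see \cite{Mur}); we include the short deduction.

\begin{Cor}\label{cor:generic}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item If $T\to T'$ is a flat local map of complete local rings with $(S_k)$ closed fiber, then all its fibers are $(S_k)$.
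\item Let $(S,\fp)$ satisfy the hypotheses of \ref{C4} for $\bP=(S_k)$. For every prime $\fz$ of $S$ there are $f\notin\fz$ and $g\notin\fp$ such that $(S^\wedge_\fm/\fz S^\wedge_\fm)_f$ is $(S_k)$ for all $\fm\in V(\fp)\cap D(g)$.
\end{enumerate}
\end{Cor}

\begin{proof}
For $(i)$ we may assume that $T$ is a domain and consider only the generic fiber. Apply Lemma \ref{lem:key} to $T'$, with $J=\fm_TT'$, $\eta=\omega_T\otimes_TT'$, and $d=\dim T$.

For $(ii)$, if $\fz\not\subseteq\fp$ we take $g\in\fz\setminus\fp$, and the rings in question are zero. So let $\fz\subseteq\fp$. Take $\eta$ as in Theorem \ref{thm:relative}, and put
\[
\overline S=S/\fz,\qquad d=\dim\overline S_\fp,\qquad\overline\eta=\tau_{\leq0}\RHom_S(\overline S,\eta)\in D^b_{\mathrm{coh}}(\overline S).
\]
Choose $g\notin\fp$ such that $\overline S_g$ is normally free along $\fp\overline S_g$, and this ideal is the radical of an ideal with $d$ generators. By Lemma \ref{lem:bounded}, the truncation has no effect at any $\fm\in V(\fp)\cap D(g)$. So $\overline\eta_\fm$ is dualizing relative to $\fp\overline S_\fm$.

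In particular $\overline\eta_\fp$ is a normalized dualizing complex of the $d$-dimensional local domain $\overline S_\fp$. Its generic stalk is therefore $\Frac(\overline S)[d]$, and there is an $f\notin\fz$ with $\overline\eta_f\cong\overline S_f[d]$. Now apply Lemma \ref{lem:key} to each $\overline S^\wedge_\fm$ and the base change of $\overline\eta$.
\end{proof}

\section{Coherent $(S_k)$- and Cohen--Macaulay-assignments}\label{sec:Sk}

As in \cite[\S\S10--11]{Lyu}, we prescribe a primary component at each generic point of the non-$(S_k)$-locus, using annihilators of local cohomology. Our formula is the same for all $k$ and applies to every local ring.

\begin{Def}
Let $(B,\fm)$ be a Noetherian local ring of depth $r$ and dimension $d$. Put
\[
\widetilde\fe(B)=\Ann_{B^\wedge}H^r_\fm(B)+\Ann_{B^\wedge}H^d_\fm(B).
\]
Let $\fe(B)=\widetilde\fe(B)\cap B$ if $\widetilde\fe(B)$ is $\fm B^\wedge$-primary, and let $\fe(B)=B$ otherwise. For a Noetherian ring $A$ and a closed set $Z\subseteq\Spec(A)$, put
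\[
\fc_Z(A)=\bigcap_\fz\bigl(\fe(A_\fz)\cap A\bigr),
\]
where $\fz$ runs over the generic points of $Z$.
\end{Def}

\begin{Lem}\label{lem:basechange}
Let $A\to A'$ be a flat map of Noetherian rings, $Z\subseteq\Spec(A)$ a closed set, and $Z'$ its preimage. If $A'/\fz A'$ is $(S_1)$ for each generic point $\fz$ of $Z$, then $\fc_Z(A)A'=\fc_{Z'}(A')$.
\end{Lem}

\begin{proof}
We first show that $\fe(B)B'=\fe(B')$ for a flat local map $(B,\fm)\to(B',\fm')$ with Artinian closed fiber. We may assume that both rings are complete, and it is enough to prove the equality for $\widetilde\fe$. The rings have the same depth and dimension, and $H^i_{\fm'}(B')=H\otimes_BB'$ for $H=H^i_\fm(B)$. Write $H$ as an increasing union of finite submodules with annihilators $\fb_n$, and put $\fb=\bigcap_n\fb_n=\Ann H$. By Chevalley's lemma, each $\fb+\fm^j$ contains some $\fb_n$. Hence
\[
\fb B'\subseteq\Ann(H\otimes_BB')=\bigcap_n\fb_nB'\subseteq\bigcap_j(\fb+\fm^j)B'=\fb B',
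\]
which proves the equality.

By going down, the generic points of $Z'$ are the minimal primes $Q$ of the ideals $\fz A'$, and each such $Q$ lies over the corresponding $\fz$. The ideal $\fq=\fe(A_\fz)\cap A$ is $\fz$-primary or the unit ideal. By flatness and the $(S_1)$ hypothesis, all associated primes of $A'/\fq A'$ are minimal over $\fz A'$. Therefore
\[
\fq A'=\bigcap_Q(\fq A'_Q\cap A')=\bigcap_Q(\fe(A'_Q)\cap A'),
\]
where $Q$ runs over the minimal primes of $\fz A'$. Now intersect over $\fz$.
\end{proof}

\begin{Thm}\label{thm:Sk}
Let $1\leq k\leq\infty$. For a complete local ring $T$ with non-$(S_k)$-locus $Z$, put $\fc(T)=\fc_Z(T)$. This is a coherent $(S_k)$-assignment.
\end{Thm}

\begin{proof}
Let $\fz$ be a generic point of $Z$, and let $B=T^\wedge_\fz$ have depth $r$ and dimension $d$. As $T$ is excellent, the maximal ideal is the unique $k$-bad prime of $B$; in particular $r<\min\{k,d\}$. By local duality,
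\[
V(\widetilde\fe(B))=\Supp H^{-r}(\omega_B)\cap\Supp H^{-d}(\omega_B).
\]
This set is nonempty, and by \eqref{eq:range} all its points are $k$-bad. So $\widetilde\fe(B)$ is primary to the maximal ideal. It follows that $V(\fc(T))=Z$. Since $Z$ contains no minimal prime of $T$, we get \ref{C1}.

The maps in \ref{C2} and \ref{C3} have $(S_k)$ fibers, by excellence and by Corollary \ref{cor:generic}$(i)$ respectively. So these two conditions follow from Lemma \ref{lem:basechange}.

Let $(S,\fp)$ be as in \ref{C4}. For each prime $\fz$ of $S$ choose $f$ and $g$ as in Corollary \ref{cor:generic}$(ii)$. By \cite[Proposition 6.10.6]{EGA} we may also arrange that
\[
\depth S_\fq=\depth S_\fz+\depth(S/\fz)_\fq,\qquad\dim S_\fq=\dim S_\fz+\dim(S/\fz)_\fq
\]
for all $\fq\in V(\fz)\cap D(f)$. By Noetherian induction, finitely many of these sets, say $Y_i=V(\fz_i)\cap D(f_i)$, cover $\Spec(S)$. Let $g$ be the product of the corresponding elements $g_i$. Let $W$ be the union of those $V(\fz_i)$ for which $\fz_i$ is $k$-bad.

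Fix $\fm\in V(\fp)\cap D(g)$ and put $T=S^\wedge_\fm$. We claim that the non-$(S_k)$-locus of $T$ is the preimage of $W$. It contains that preimage by flat descent. Conversely, let $Q$ be a $k$-bad prime of $T$, lying over $\fq\in Y_i$. Adding the depth and dimension of $T_Q/\fq T_Q$ to the formulas above, we get
\begin{align*}
\depth T_Q&=\depth S_{\fz_i}+\depth(T/\fz_iT)_Q,\\
\dim T_Q&=\dim S_{\fz_i}+\dim(T/\fz_iT)_Q.
\end{align*}
The ring $(T/\fz_iT)_Q$ is $(S_k)$ and has depth $<k$, so it is Cohen--Macaulay. Hence $\fz_i$ is $k$-bad and $Q$ lies over $W$. Every point of the non-$(S_k)$-locus contains a $k$-bad prime, so the claim follows.

Finally, each $T/\fz_iT$ is $(S_1)$, because $f_i$ is a nonzerodivisor on it and $(T/\fz_iT)_{f_i}$ is $(S_1)$. The generic points of $W$ are among the $\fz_i$. So Lemma \ref{lem:basechange} gives \ref{C4} with $\fb=\fc_W(S)$.
\end{proof}

\section{Coherent Gorenstein- and lci-assignments}\label{sec:lci}

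\begin{Discu}\label{discu:f}
For a finite module $M$ over a Noetherian ring $A$, let $\ff(M)$ be the ideal of those $a\in A$ for which $a\cdot\mathrm{id}_M$ factors through a finite free module. It is the annihilator of
\[
\underline{\operatorname{End}}(M)=\coker\bigl(M^\vee\otimes_AM\to\Hom_A(M,M)\bigr).
\]
So it commutes with flat base change, and it defines the locus where $M$ is not free.

If $A\neq0$, then $\ff(M)\neq0$. Indeed, after localizing we may assume $A$ is Artinian local. A nonzero socle element $a$ kills the kernel of a minimal free cover $F\to M$. So multiplication by $a$ on $F$ induces a map $M\to F$, and $a\in\ff(M)$.

We also have
\begin{equation}\label{eq:Tor}
\ff(M)=\bigcap_{N\text{ finite}}\Ann\Tor_1^A(M,N).
\end{equation}
The inclusion $\subseteq$ is clear. For the other, take a finite free presentation $F_1\to F_0$ of $M$; then $\Tor_1^A(M,N)=\underline{\operatorname{End}}(M)$ for $N=\coker(F_0^\vee\to F_1^\vee)$.
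\end{Discu}

\begin{Thm}\label{thm:Gor}
The formula $\fc(T)=\ff\bigl(\bigoplus_iH^i(\omega_T)\bigr)$ defines a coherent Gorenstein-assignment.
\end{Thm}

\begin{proof}
If all cohomology modules of a dualizing complex over a local ring are free, then the complex is a sum of shifts of the ring, so the ring has finite injective dimension. The converse is clear, and \ref{C1} follows from Discussion \ref{discu:f}. Condition \ref{C2} holds because dualizing complexes are preserved by localization and completion, and our formula is insensitive to shifts.

Suppose a bounded complex $\eta$ over a local ring $B$ is dualizing relative to a proper ideal $J$, with $B/J$ Gorenstein. Then $\RHom_B(\kappa,\eta)=\RHom_{B/J}(\kappa,B/J)$ is a shift of the residue field $\kappa$, so $\eta$ is a shift of $\omega_B$. Applied to $\omega_T\otimes_TT'$, this gives \ref{C3}. Applied to $\eta\otimes_SS^\wedge_\fm$, with $\eta$ as in Theorem \ref{thm:relative}, it gives \ref{C4} with $\fb=\ff(\bigoplus_iH^i(\eta))$ and $g=1$.
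\end{proof}

In the rest of this section complexes are indexed homologically.

\begin{Discu}\label{discu:AQ}
Write $\AQ_i(A,N)=H_i(L_{A/\bZ}\otimes^L_AN)$. If $A$ is a Noetherian lci ring, then $\AQ_i(A,-)=0$ for $i\geq2$ \cite[(1.2) and (5.1)]{Avr}. The cotangent complex of a surjection of Noetherian rings is represented by a complex of finite free modules in degrees $\geq1$; see \citestacks{08PZ}.

Let $A\to T$ be a flat map of Noetherian rings, with $(T,\fm_T,\kappa)$ local. Put $\fp=\fm_T\cap A$, and assume that $F=T/\fp T$ is lci. By flat base change and the transitivity triangle of $\bZ\to\kappa(\fp)\to F$, we have $H_i(L_{T/A}\otimes^L_T\kappa)=0$ for $i\geq3$. Consequently
\begin{equation}\label{eq:AQ}
\AQ_4(A,N)=\AQ_4(T,N)\quad\text{for all $T$-modules $N$ of finite length.}
\end{equation}
\end{Discu}

\begin{Lem}\label{lem:cotangent}
Let $S$ be a $J$-adically complete Noetherian ring such that $S_0=S/J$ is lci. There is a complex $P=(P_5\to P_4\to P_3)$ of finite free $S$-modules with natural isomorphisms
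\[
H_4(P\otimes_SN)\cong\AQ_4(S,N)
\]
for all $S$-modules $N$ killed by a power of $J$.
\end{Lem}

\begin{proof}
Represent $L_{S/\bZ}$ by a complex $L$ of free $S$-modules, and $L_{S_0/S}[-1]$ by a complex $G$ of finite free $S_0$-modules, both in degrees $\geq0$ and with chosen bases. The transitivity triangle gives a chain map $u:G\to L/JL$ whose cone $C$ represents $L_{S_0/\bZ}$. So $H_i(C\otimes N)=0$ for $i\geq2$ and all $S_0$-modules $N$.

\emph{Step 1: passage to a countable subcomplex.}
Call a subcomplex $L'\subseteq L$ \emph{small} if it is spanned by countably many basis vectors and $u$ factors through $L'/JL'$. We then write $C'\subseteq C$ for the cone of $G\to L'/JL'$. Any countable set of basis vectors lies in a small subcomplex.

Fix $i\geq2$ and a finite set $\Lambda$ of basis vectors of $C_i$. Consider the functor that sends $N$ to the module of cycles in $C_i\otimes N$ involving only $\Lambda$. It is defined by finitely many linear equations, so it is representable. The universal cycle is the boundary of an element involving a finite set $\Lambda^+$ of basis vectors of $C_{i+1}$. Hence, for every $N$, every such cycle is the boundary of an element involving only $\Lambda^+$.

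Start with a small subcomplex. Enlarge it to a small subcomplex whose cone contains $\Lambda^+$ for each of the countably many pairs $(i,\Lambda)$ in the original cone, and repeat. The union is a small subcomplex $L'$ with $H_i(C'\otimes N)=0$ for all $i\geq2$ and all $S_0$-modules $N$.

Since $(L/L')\otimes_SS_0=C/C'$, we have $H_i((L/L')\otimes N)=0$ for $i\geq3$ and all $S_0$-modules $N$. By d\'evissage this holds whenever $N$ is killed by a power of $J$. For such $N$ we conclude that $H_4(L'\otimes N)=\AQ_4(S,N)$.

\emph{Step 2: finiteness modulo $J$.}
The module $\coker(C'_2\to C'_1)$ is flat by Step 1, and it is countably presented. It therefore has projective dimension at most one \cite[Chapitre I, \S 3]{Laz}. So $C'$ is quasi-isomorphic to a complex $C''$ of projective modules in degrees $0,1,2$. Taking the cone of $C''[-1]\to G$, we get a quasi-isomorphism $\pi:L'/JL'\to E$, where $E$ is a complex of projective $S_0$-modules in degrees $\geq0$ and $E_i=G_i$ for $i\geq3$.

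\emph{Step 3: cancellation.}
By a \emph{disk} we mean a complex $M\xrightarrow{\mathrm{id}}M$ in two adjacent degrees. After adding disks of free modules to $L'$, we may assume that $\pi$ is surjective. Its kernel $Y$ is an acyclic complex of projective modules that vanishes in sufficiently low degrees. So $Y$ is a direct sum of disks of projective modules. Add to $L'$ further free disks of sufficiently large infinite rank, and let $\pi$ be zero on them. By Eilenberg's swindle, $Y$ is now a direct sum of disks of free modules.

Lifting the generators of these disks gives a chain map $\widetilde Y\to L'$ that reduces to $Y\to L'/JL'$, where $\widetilde Y$ is a direct sum of disks of free $S$-modules. Let $P'$ be its cokernel. The map $\widetilde Y\to L'$ is termwise split injective modulo $J$, and hence modulo every $J^n$. Thus $P'/J^nP'$ has projective terms over $S/J^n$, and $L'\otimes N\to P'\otimes N$ is a quasi-isomorphism when $J^nN=0$.

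For $i\geq3$ the module $P'_i/JP'_i=G_i$ is finite free. So each $P'_i/J^nP'_i$ is finite free over $S/J^n$, and $P_i=\lim_nP'_i/J^nP'_i$ is finite free over $S$. These modules, for $i=3,4,5$, form the required complex.
\end{proof}

\begin{Discu}\label{discu:models}
A \emph{model} for a complete local ring $(T,\fm)$ is a complex $P=(P_5\to P_4\to P_3)$ of finite free modules such that $H_4(P\otimes-)\cong\AQ_4(T,-)$ as $T$-linear functors on modules of finite length. Put $M(P)=\coker(P_4\to P_3)$. For a finite module $N$ we have
\begin{align*}
H_4(P\otimes N)&=\lim_nH_4(P\otimes N/\fm^nN),\\
\Tor_1^T(M(P),N)&=\coker\bigl(H_4(P)\otimes N\to H_4(P\otimes N)\bigr).
\end{align*}
The first equality holds by the Mittag-Leffler condition, and the second is seen by extending $P_4\to P_3$ to a free resolution of $M(P)$. By the first, the functor $H_4(P\otimes-)$ on finite modules does not depend on the model. By the second and \eqref{eq:Tor}, neither does the ideal $\ff(M(P))$.
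\end{Discu}

\begin{Thm}\label{thm:lci}
Every complete local ring $T$ has a model $P$, and $\fc(T)=\ff(M(P))$ is a coherent lci-assignment.
\end{Thm}

\begin{proof}
Write $T$ as a quotient of a regular local ring $A$. Represent $L_{T/A}$ by a complex of finite free modules, and let $P$ be its part in degrees $3,4,5$. Since $A$ is lci, $H_4(P\otimes N)=\AQ_4(T,N)$ for \emph{all} $T$-modules $N$. In particular $P$ is a model.

Let $Q\in\Spec(T)$. If $T_Q$ is lci, then $(L_{T/A})_Q$ is a free module placed in degree one, so $M(P)_Q$ is free. For the converse we use \cite[Theorem B]{BI}: a map of Noetherian rings that is essentially of finite type and locally of finite flat dimension is lci if, for some $n\geq1$, the cokernel of the differential from degree $n+1$ to degree $n$ of its cotangent complex has finite flat dimension. Taking $n=3$, we see that $T_Q$ is lci if $M(P)_Q$ is free. With Discussion \ref{discu:f}, this proves \ref{C1}.

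By \eqref{eq:AQ}, the base change of $P$ along any of the maps in \ref{C2} and \ref{C3} is again a model. This proves those two conditions. For \ref{C4}, take the complex $P$ of Lemma \ref{lem:cotangent} with $J=\fp$. By \eqref{eq:AQ}, $P\otimes_SS^\wedge_\fm$ is a model for every $\fm\in V(\fp)$. So $\fb=\ff(M(P))$ and $g=1$ work.
\end{proof}

\section{Global lifting}\label{sec:lifting}

\begin{Thm}\label{thm:lift}
Let $\bP$ be $(S_k)$ $(1\leq k\leq\infty)$, Gorenstein, or lci, and let $I$ be an ideal in a Noetherian ring $R$. Suppose that
\begin{enumerate}
\item $R$ is complete for the $I$-adic topology, and
\item $R/I$ is $\bP$-quasi-excellent.
\end{enumerate}
Then $R$ is $\bP$-quasi-excellent, and its $\bP$-locus is open.
\end{Thm}

\begin{proof}
Combine Theorem \ref{thm:argument} with Theorems \ref{thm:Sk}, \ref{thm:Gor}, and \ref{thm:lci}.
\end{proof}

In particular, $\bP$-quasi-excellence passes to ideal-adic completions and to power series rings. Since domains are $(S_1)$, every Noetherian ring is $(S_1)$-2. So the case $k=1$ is Theorem \ref{thm:consequences}$(iii)$.

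For $\bP$ the Cohen--Macaulay property, the next statement is the main theorem of \cite{Ikeda}.

\begin{Cor}\label{cor:Zariski}
Let $R$ be a $\bP$-ring and $I$ an ideal contained in its Jacobson radical. If $R/I$ is $\bP$-2, then $R$ is $\bP$-2.
\end{Cor}

\begin{proof}
We may assume that $R$ is a domain. Its $I$-adic completion $R^*$ has open $\bP$-locus by Theorem \ref{thm:lift}. The map $R\to R^*$ is faithfully flat with $\bP$ fibers \citestacks{0BK9}. So the $\bP$-locus of $R$ is open \citestacks{02JY}, and it contains the generic point.
\end{proof}

We recall three results from \cite[Theorem 1.2 and \S 7]{Lyu}. A Noetherian ring is semi-Nagata if and only if it is an $(S_1)$-ring and is $(S_2)$-2, and for semilocal rings the second condition is automatic. The semi-Nagata property passes to algebras essentially of finite type. A semi-Nagata domain has a finite birational extension that is $(S_2)$.

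\begin{Thm}\label{thm:semiNagata}
If a Noetherian ring $R$ is $I$-adically complete and $R/I$ is semi-Nagata, then $R$ is semi-Nagata.
\end{Thm}

\begin{proof}
We first note that a semi-Nagata ring satisfying $(S_1)$ has only finitely many $2$-bad primes. Indeed, its non-$(S_2)$-locus is closed \cite[Proposition 6.11.6]{EGA} and contains no associated prime, so it lies in $V(y)$ for a nonzerodivisor $y$. The $2$-bad primes have depth one, so they are associated to $(y)$.

By Theorem \ref{thm:lift}, $R$ is an $(S_1)$-ring, and so its local rings are semi-Nagata. By Noetherian induction we may assume that $R$ is a domain whose proper quotients are semi-Nagata. We must find $f\neq0$ such that $R_f$ is $(S_2)$. We may assume that $I$ contains an element $x\neq0$.

Fix a maximal ideal $\fm$. Choose a finite birational extension $R\subseteq R'$ such that $R'_\fm$ is $(S_2)$. Then $(R'/xR')_\fm$ has no embedded primes. So there is a $g\in R\setminus\fm$ such that the semi-Nagata ring $B=(R'/xR')_g$ is $(S_1)$.

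Let $\fq$ be a $2$-bad prime of $R'$ contained in a maximal ideal $\fn'$ with $g\notin\fn'$. Then $\depth R'_\fq=1$ and $\HT(\fq)\geq2$. As $B$ is $(S_1)$, we have $x\notin\fq$. On the other hand $x\in\fn'$. Take $\fq'\subseteq\fn'$ minimal over $\fq+xR'$. Then $\HT(\fq')\geq3$ and
\[
\depth R'_{\fq'}\leq\depth R'_\fq+\dim(R'/\fq)_{\fq'}=2.
\]
So $\fq'$ gives a $2$-bad prime of $B$, and there are only finitely many possibilities for $\fq'$. Each $R'_{\fq'}$ is a semi-Nagata domain, so there are only finitely many possibilities for $\fq$.

Choose a nonzero $f\in R$ that lies in all these primes $\fq$ and satisfies $R_f=R'_f$. Then $(R_\fn)_f$ is $(S_2)$ for every maximal ideal $\fn\in D(g)$ of $R$. As $\fm$ varies, finitely many of the sets $D(g)$ cover $\Spec(R)$. The product of the corresponding elements $f$ is as required.
\end{proof}

A \emph{codimension function} on a Noetherian ring $A$ is a map $\delta:\Spec(A)\to\bZ$ with $\delta(\fq)-\delta(\fp)=\HT(\fq/\fp)$ whenever $\fp\subseteq\fq$. Kawasaki \cite{Kaw} proved that $A$ is a quotient of a Cohen--Macaulay ring if and only if it is Cohen--Macaulay-quasi-excellent, is universally catenary, and has a codimension function. See also \cite[\S 5]{HM} for this statement, and \cite[Remark 2.2]{Ikeda} for the equivalent forms of the openness condition. Given Theorem \ref{thm:lift}, the remaining step is of the kind used in \cite[\S 8]{LyuD} and \cite[\S 13]{Lyu}. We give the details.

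\begin{Thm}\label{thm:CMquotient}
If a Noetherian ring $R$ is $I$-adically complete and $R/I$ is a quotient of a Cohen--Macaulay ring, then so is $R$.
\end{Thm}

\begin{proof}
By Kawasaki's theorem and Theorem \ref{thm:lift}, $R$ is Cohen--Macaulay-quasi-excellent, and in particular semi-Nagata. Let $\delta$ be a codimension function on $R/I$.

Fix a prime $\fq$ of $R$ and a finite extension $R/\fq\subseteq B$ with $B$ an $(S_2)$ domain. The completed local rings of $B$ are $(S_2)$, hence equidimensional \cite[Corollaire 5.10.9]{EGA}. Thus $B$ is catenary, and height is a codimension function on $B$. As $R/I$ is universally catenary, the dimension formula \citestacks{02IJ} shows that $\fP\mapsto\delta(\fP\cap R)$ is a codimension function on $B/IB$. The spectrum of $B/IB$ is connected, because $B$ is an $I$-adically complete domain. Hence $\delta(\fP\cap R)-\HT(\fP)$ is constant on $V(IB)$. Call its value $\delta'(\fq)$.

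Let $\fm\supseteq\fq$ be a maximal ideal. All primes $\fM$ of $B$ over $\fm$ have height $\delta(\fm)-\delta'(\fq)$. The finite inclusion $(R/\fq)^\wedge_\fm\subseteq\prod_\fM B^\wedge_\fM$ then shows that $(R/\fq)^\wedge_\fm$ is equidimensional of that dimension. By Ratliff's theorem \citestacks{0AW6}, $R$ is universally catenary. The equalities $\HT(\fm/\fq)=\delta(\fm)-\delta'(\fq)$ now show that $\delta'$ is a codimension function on $R$. We conclude by Kawasaki's theorem.
\end{proof}

\section{Failure of lifting}\label{sec:examples}

In the first example, $R/xR$ fails to be $(S_2)$ along an infinite chain of curves. It is built in the manner of Nagata \cite[Appendix A1, Example 1]{Nag} and Hochster \cite{Hoc}. We then deform it so that every node of the chain is smoothed. The resulting formal surface cannot come from a prime of $R$.

\begin{proof}[Proof of Theorem \ref{thm:examples}$(i)$]
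We use Nagata's criterion \cite[(E1.1)]{Nag}: a ring is Noetherian if its localizations at maximal ideals are Noetherian and each nonzero element lies in only finitely many maximal ideals.

\emph{Step 1: the special fiber.}
Let $K$ be a field. In $K[y_0,y_1,\ldots]$ put $\fp_i=(y_i,y_{i+1})$ and $\fn_i=(y_i,y_{i+1},y_{i+2})$. Let $B_0$ be the localization at the complement of $\bigcup_i\fn_i$. A nonzero polynomial in $y_0,\ldots,y_m$ lies in no $\fn_i$ with $i>m$. So an ideal contained in no $\fn_i$ has a finitely generated subideal with the same property. By finite prime avoidance in a suitable $K[y_0,\ldots,y_m]$, it then contains an element outside $\bigcup_i\fn_i$. Hence the maximal ideals of $B_0$ are the $\fn_i$. Its local ring at $\fn_i$ is
\[
O_i=K_i[y_i,y_{i+1},y_{i+2}]_{(y_i,y_{i+1},y_{i+2})},
\]
where $K_i$ is the field generated over $K$ by the other variables.

Write $\partial_i=\partial/\partial y_i$, and let $A$ be the kernel of the derivation
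\[
\partial=(\partial_i)_i:B_0\longrightarrow\bigoplus_{i\geq0}B_0/\fp_iB_0.
\]
The ring $A$ contains the ring $B_0'$ constructed like $B_0$ from the variables $y_j^2$. The only prime of $B_0'[y_0,y_1,\ldots]$ over the $i$th maximal ideal of $B_0'$ is $\fn_i$, so this integral extension of $B_0'$ equals $B_0$. Therefore the maximal ideals of $A$ are the distinct ideals $\fm_i=\fn_i\cap A$, and $(B_0)_{\fm_i}=O_i$.

The map $\partial$ is $A$-linear, and its localization at $\fm_i$ is
\[
(\partial_i,\partial_{i+1}):O_i\longrightarrow O_i/\fp_iO_i\oplus O_i/\fp_{i+1}O_i.
\]
This sends $y_{i+1}b$ to $(0,b)$ for all $b$, and $y_ib$ to $(b,0)$ for $b\in K_i[y_{i+2}]_{(y_{i+2})}$. So $\partial$ is surjective. The kernel $A_{\fm_i}$ contains the local ring of $K_i[y_i^2,y_{i+1}^2,y_{i+2}^2]$ at the origin, over which $O_i$ is finite. Thus $A_{\fm_i}$ is essentially of finite type over $K_i$, and $O_i$ is finite over it. By Nagata's criterion, $A$ is Noetherian.

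\emph{Step 2: the deformation.}
Let $B=B_0[[x]]$. On the free module $\bigoplus_{j\geq0}Be_j$ define
\[
\varphi(e_j)=y_je_j+x(e_{j-2}+e_{j+2}),\qquad e_{-2}=e_{-1}=0.
\]
Let $\varphi_0$ and $\varphi_1$ be its restrictions to the summands with $j$ even and $j$ odd. Put $N=\coker(\varphi_0)\otimes_B\coker(\varphi_1)$.

Modulo $x$, the tensor product of the two-term complexes $\varphi_0$ and $\varphi_1$ is the direct sum of the Koszul complexes on $(y_i,y_j)$, with $i$ even and $j$ odd. These have no first homology, so $x$ is a nonzerodivisor on $N$. Moreover $(y_i,y_j)B_0=B_0$ when $|i-j|\geq3$. Hence $N/xN=\bigoplus_i(B_0/\fp_iB_0)\varepsilon_i$, where $\varepsilon_i$ is the tensor product of $e_i$ and $e_{i+1}$, with the even index first.

For each $n$ consider the $K[x]$-linear derivation
\[
B/x^nB\longrightarrow N/x^nN,\qquad b\longmapsto\sum_i\partial_i(b)\varepsilon_i.
\]
The sum is finite, as $b$ involves only finitely many variables. The map is surjective because it is so modulo $x$. Let $R_n$ be its kernel, and let $R=\lim_nR_n\subseteq B$. The snake lemma gives exact sequences $0\to R_{n-m}\xrightarrow{x^m}R_n\to R_m\to0$ for $m<n$, and hence $R/x^mR=R_m$. So $R$ is an $x$-adically complete domain with $R/xR=A$, and it is therefore Noetherian. Its maximal ideals are the preimages $\fM_i$ of the $\fm_i$, and $\bigcap_i\fM_i=xR$.

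\emph{Step 3: the completed local rings.}
Fix $i$. Put $T=R^\wedge_{\fM_i}$ and $T'=K_i[[y_i,y_{i+1},y_{i+2},x]]$. The sequences defining the $R_n$ become exact sequences of finite modules after localizing at $\fM_i$. Completing them and passing to the limit, we get an exact sequence of finite $T$-modules
\begin{equation}\label{eq:pinch}
0\to T\to T'\to N'\to0,\qquad N'=\lim_nN\otimes_BT'/x^nT'.
\end{equation}
Over $T'/x^nT'$, the block of $\varphi$ indexed by $j\notin\{i,i+1,i+2\}$ is invertible, since it is so modulo $x$. The two off-diagonal blocks are divisible by $x$. Eliminating the invertible block, compatibly in $n$, gives $N'\cong T'/(w)\otimes_{T'}\coker(\Phi)$, where
\[
w\equiv y_{i+1},\qquad\Phi\equiv\begin{pmatrix}y_i&x\\x&y_{i+2}\end{pmatrix}\pmod{x^2}.
\]
In the regular local ring $T'/(w)$, the initial form of $\det\Phi$ is the irreducible quadric $y_iy_{i+2}-x^2$. So the ideal $(w,\det\Phi)$, which defines the support of $N'$, is a prime of height two. Its contraction $Q_i$ to the complete domain $T$ also has height two.

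By \eqref{eq:pinch}, $T$ is regular outside $V(Q_i)$. The module $N'_{Q_i}$ is nonzero of finite length and $T'$ is torsion-free, so $\depth T_{Q_i}=1$. Thus $Q_i$ is the only prime of height two at which $T$ is not Cohen--Macaulay. Since $(w,\det\Phi)\subseteq(x,y_{i+1},y_{i+2})T'$, we also have
\begin{equation}\label{eq:chain}
Q_i\cap R\subseteq(xB+\fp_{i+1}B)\cap R\subseteq\fM_{i+1}.
\end{equation}

\emph{Step 4: a formal fiber that is not $(S_2)$.}
Put $\fq=Q_0\cap R$, so $\HT(\fq)\leq2$. Suppose that $R_\fq$ is not Cohen--Macaulay. Then $\HT(\fq)=2$. If $\fq\subseteq\fM_i$, a minimal prime of $\fq R^\wedge_{\fM_i}$ has height two and is not a Cohen--Macaulay point. So it equals $Q_i$, and $\fq\subseteq\fM_{i+1}$ by \eqref{eq:chain}. By induction $\fq\subseteq\bigcap_i\fM_i=xR$, a prime of height one. This is a contradiction.

Hence $R_\fq$ is Cohen--Macaulay, whereas $(R^\wedge_{\fM_0})_{Q_0}$ is not. So the local ring at $Q_0$ of the formal fiber over $\fq$ is not Cohen--Macaulay. It has dimension at most two, and therefore it is not $(S_2)$.
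\end{proof}

In the second example the ring $A$ is the preimage of a module under a derivation. This construction is due to Ferrand and Raynaud \cite{FR} and was developed by Olberding \cite{Olb}. The point here is that passing to $A[[x]]$ moves a defect of the formal fibers from high codimension to codimension zero.

\begin{proof}[Proof of Theorem \ref{thm:examples}$(ii)$]
Let $F=\mathbf F_p(c_1,c_2,\ldots)$, with the $c_i$ indeterminates, and let $A'$ be the local ring of $F[t,u_0,\ldots,u_k]$ at the origin. Embed $A'$ in $V=F[[t]]$ by sending the $u_j$ to elements of $tV$ that are algebraically independent over $F(t)$. Choose a derivation $\theta:A'\to F((t))$ that kills $t$ and the $u_j$, and such that the elements $\theta(c_i)$ represent all classes of the countable group $F((t))/V$.

Let $A=\theta^{-1}(V)$. This is a subring of $A'$ that contains all $p$th powers, so it is local and $A'$ is integral over it. The map $\theta$ induces an isomorphism of $A$-modules $A'/A\cong F((t))/V$. In particular $A$ and $A'$ have the same punctured spectrum and the same fraction field $K$. For $0\neq a\in A$, the snake lemma gives an exact sequence
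\begin{equation}\label{eq:FR}
0\to a^{-1}V/V\to A/aA\to A'/aA'\to0.
\end{equation}
Taking $a=t$ shows that $A$ has residue field $F$, so the first term always has finite length over $A$. Hence each $A/aA$ is Noetherian, and so is $A$. The sequence also shows that the quotient of $A$ by any nonzero prime is a quotient of $A'$, and so is excellent. Only the generic fiber of $A\to A^\wedge$ remains to be examined.

By \eqref{eq:FR} with $a=t$, the map $A^\wedge\to A'^\wedge$ is surjective, and its kernel $N$ is such that $N/tN$ has length one. Thus $\dim\Supp N\leq1$. The Frobenius of $A^\wedge$ factors through $A'^\wedge$, so $N$ is nilpotent. As $A'^\wedge$ is regular of dimension $k+2$, the two completions agree at all primes of height $\leq k$. Since $A'$ is excellent, the generic formal fiber of $A$ is geometrically $(R_k)$.

Let $R=A[[x]]$. Its completion $A^\wedge[[x]]$ has irreducible spectrum, so $R$ is universally catenary. The local ring $R_{(x)}$ is a DVR with completion $K[[x]]$. Choose $b_i\in A'$ with $\theta(b_i)\equiv t^{-i^2}\pmod V$, and put $s=\sum_ib_ix^i\in K[[x]]$. Then $s^p\in R$.

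Suppose that $s\in\Frac(R)$. Then $gs\in R$ for some $g\in R$ with constant term $g_0\neq0$. Comparing coefficients gives $g_0^{i+1}b_i\in A$ for all $i$. This means $(i+1)\operatorname{ord}_t(g_0)\geq i^2$ for all $i$, which is impossible. So $K((x))$ contains a nontrivial purely inseparable extension of $\Frac(R)$. Therefore the generic formal fiber of $R_{(x)}$ is not geometrically $(R_0)$.
\end{proof}

\end{document}
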